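# Self-timed circuits on random recursive dags

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place a random monotone gate at each node of a uniform random recursive $k$-dag, and let a node fire one time unit after the parents that have fired satisfy its gate. The firing time $T_n$ of node $n$ is its shortest distance to the root for OR gates, and its longest distance for AND gates. For other gates it is not an extremum over paths. We show that for every gate distribution, $T_n/\log n$ converges in distribution to a law with finitely many atoms. The limit is a constant if all nodes carry the same gate, but need not be otherwise. We also find the first order asymptotics of the largest and smallest firing times. For majority and the other intermediate threshold gates, $T_n-\tau\log n$ is tight, and the profile converges almost surely to a randomly shifted travelling wave. The results on $T_n$ extend to preferential attachment.

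**Keywords and phrases.** Uniform random recursive dag. Self-timed circuit. Threshold gate. Profile. Travelling wave. Preferential attachment.

**Mathematics Subject Classifications:** 60C05, 60F15, 05C80, 68Q87.

## 1. Introduction.

Fix $k\ge2$. In the uniform random recursive $k$-dag, each node $n\ge1$ has parents $\pi(n,1),\dots,\pi(n,k)$, drawn independently and uniformly from $\{0,\dots,n-1\}$. Devroye and Janson (2011) motivate their study of this dag by the self-timed circuits of Codenotti, Gemmell and Simon (1995), in which a node need only wait for some subset of its parents. They analyze the case in which any one parent suffices. We treat all waiting rules.

A *gate* is a nonempty family $\mathcal A$ of nonempty subsets of $\{1,\dots,k\}$ that is closed under taking supersets. Its members are the sets of inputs that make the gate fire. Let $\mathcal A_1,\mathcal A_2,\dots$ be i.i.d. gates, independent of the dag, and define
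$$
T_0=0,\qquad T_n=1+\min_{A\in\mathcal A_n}\ \max_{i\in A}\ T_{\pi(n,i)} .
$$
The parameters of interest are
$$
T_n,\qquad \max_{1\le i\le n}T_i,\qquad \min_{n/2\le i\le n}T_i .
$$

Let $f(z)$ be the probability that $\mathcal A_1$ does not fire when each input is missing independently with probability $z$. This is a polynomial with $f(0)=0$, $f(1)=1$ and $0<f'\le k$ on $(0,1)$. Put $\mu=f'(0)$ and $\nu=f'(1)$. The *profile* is
$$
X_\ell(n)=\frac1n\,\bigl|\{0\le i<n:\ T_i\ge\ell\}\bigr| .
$$
If $\mathcal F_n$ is generated by the nodes before $n$, then
$$
\mathbb P\{T_n\ge\ell+1\mid\mathcal F_n\}=f(X_\ell(n)).\tag{1}
$$
When $f(z)\equiv z$, the $T_n$ are distributed as the depths in a uniform random recursive tree, which are well understood. We exclude that case throughout.

**OR and AND gates.** For $x>1$, let $\sigma(x)<1<\lambda(x)$ be the two solutions $\tau$ of $(xe/\tau)^\tau=e$. For OR gates, $T_n$ is the shortest path distance to the root. Devroye and Janson (2011) proved that it and its maximum are both asymptotic to $\sigma(k)\log n$. For AND gates, $T_n$ is the longest path distance. Its maximum is asymptotic to $ke\log n$ (Tsukiji and Xhafa, 1996). Broutin and Fawzi (2012) found the typical value $\lambda(k)\log n$ and the minimum $(1-1/k)\lambda(k)\log n$. In all these results, $T_n$ is the length of an extreme path and the constant comes from a branching random walk.

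**General gates.** Already for the majority of three parents, $T_n$ is not the length of an extreme path, and we know of no earlier result. Our constants come from a nonlinear recursion. Define
$$
Kv(t)=\int_0^\infty e^{-s}v(t-s)\,ds,\qquad u_0=\mathbf 1_{[0,\infty)},\qquad u_{\ell+1}=Kf(u_\ell),
$$
and let $q_\ell(a)$ be the point at which $u_\ell$ reaches the level $a\in(0,1)$.

**Theorem 1.** *There are fixed points $0=a_0<a_1<\dots<a_m=1$ of $f$, and constants $\tau_1\ge\dots\ge\tau_m>0$, such that $\ell/q_\ell(a)\to\tau_j$ for $a\in(a_{j-1},a_j)$. Almost surely, in the sense of weak convergence,*
$$
\frac1n\sum_{i<n}\delta_{T_i/\log n}\ \to\ \sum_{j=1}^m(a_j-a_{j-1})\,\delta_{\tau_j},
$$
*and $T_n/\log n$ converges in distribution to the same limit. Furthermore:*

*(a) If all nodes carry the same gate, then $m=1$, so $T_n/\log n\to\tau_1$ in probability.*

*(b) If $\mu>1$, then $\tau_1\ge\lambda(\mu)$, with equality if $f(z)\le\mu z$ on $[0,1]$. If $\nu>1$, then $\tau_m\le\sigma(\nu)$, with equality if $1-f(z)\le\nu(1-z)$ on $[0,1]$.*

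**Example.** Let $k=3$, and choose between OR and AND by a fair coin at each node. Then $f(z)=z+z(1-z)(\frac12-z)$, and both equalities in (b) hold with $\mu=\nu=3/2$. Hence $m=2$ and $a_1=1/2$. Within one circuit, half of the nodes fire near time $(0.456\ldots)\log n$, and the other half near time $(2.88\ldots)\log n$.

**The extreme times.** Let $r$ be the least size of a set that belongs to $\mathcal A_1$ with positive probability.

**Theorem 2.** *In probability,*
$$
\frac{\max_{1\le i\le n}T_i}{\log n}\to\tau_{\max}:=\inf_{\theta>0}\max\Bigl(\tau_1+\frac1\theta,\ \frac{\mu e^\theta}{\theta}\Bigr),\qquad
\frac{\min_{n/2\le i\le n}T_i}{\log n}\to\Bigl(1-\frac1r\Bigr)\tau_m .
$$

The table collects some special cases. Its first two rows are the known results quoted above.

| gates | minimum | typical | maximum |
|---|---|---|---|
| OR | $0$ | $\sigma(k)$ | $\sigma(k)$ |
| AND | $(1-1/k)\lambda(k)$ | $\lambda(k)$ | $ke$ |
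| $r$ out of $k$, $1<r<k$ | $(1-1/r)\tau_1$ | $\tau_1$ | $\tau_1$ |
| the Example | $0$ | $\sigma(3/2)$ or $\lambda(3/2)$ | $3e/2$ |

**Threshold gates.** For a fixed gate in which no single input is necessary or sufficient, we have $m=1$ and $\mu=\nu=0$. This covers the third row of the table. For such gates we can go down to constant order.

**Theorem 3.** *Assume $m=1$, $\mu<1$ and $\nu<1$, and put $w=1/\tau_1$. There are an increasing function $\varphi$ from $\mathbb R$ onto $(0,1)$ with $\varphi'(t)+\varphi(t)=f(\varphi(t+w))$, and a finite random variable $\Xi$, such that*
$$
\sup_{\ell\ge0}\bigl|X_\ell(n)-\varphi(\log n-w\ell+\Xi)\bigr|\to0\quad\text{almost surely.}
$$
*In particular, by (1), $T_n-\tau_1\log n$ is tight.*

**Preferential attachment.** Devroye and Janson also ask about path lengths under preferential attachment. Fix $d>0$. Suppose that node $n$ draws its $k$ parents independently, choosing $i<n$ with probability proportional to $d$ plus the number of times that $i$ was chosen by nodes before $n$. Put $\chi=d/(d+k)$.

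**Theorem 4.** *In this model, $T_n/\log n$ converges in distribution to $\sum_j(a_j-a_{j-1})\delta_{\chi\tau_j}$. In particular, the shortest and longest path distances are asymptotic in probability to $\chi\sigma(k)\log n$ and $\chi\lambda(k)\log n$. Under the assumptions of Theorem 3, $T_n-\chi\tau_1\log n$ is tight.*

## 2. The deterministic recursion.

If $V:\mathbb R\to[0,1]$ is nondecreasing and right-continuous, then $U=KV$ has right derivative $U'=V-U$, and
$$
e^tU'(t)\ \text{ and }\ e^t(1-U(t))\ \text{ are nondecreasing.}\tag{2}
$$
Indeed, they equal $\int_{(-\infty,t]}e^s\,dV(s)$ and $\int_{-\infty}^te^s(1-V(s))\,ds$. Since $f(z)\le kz$ and $1-f(z)\le k(1-z)$, induction gives
$$
u_\ell(t)\le2^{-\ell}e^{2kt},\qquad 1-u_\ell(t)\le(2k)^\ell e^{-t/2}.\tag{3}
$$
We write $w_*=(\log2)/(2k)$.

We also need a version with a cutoff $\eta\in[0,1)$. Let $f_\eta=f\mathbf 1_{[\eta,1]}$, $u^\eta_0=u_0$ and $u^\eta_{\ell+1}=Kf_\eta(u^\eta_\ell)$. The superscript is dropped when $\eta=0$. By monotonicity, $u^\eta_{\ell+1}\le u^\eta_\ell\le u_\ell$.

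For $\ell\ge1$, the function $u_\ell^\eta$ is continuous and tends to $1$, and it has a continuous positive derivative wherever it is positive. Let $q^\eta_\ell(a)$ be the point where it equals $a$, and let $p^\eta_\ell(a)$ be its slope there. Put $\delta^\eta_\ell=q^\eta_{\ell+1}-q^\eta_\ell$, with $q_0^\eta=0$. The relation $U'=V-U$ gives, for $\ell\ge1$,
$$
b^\eta_\ell(a):=u^\eta_\ell(q^\eta_{\ell+1}(a))=f^{-1}\bigl(a+p^\eta_{\ell+1}(a)\bigr)\ge a,\qquad
\delta^\eta_\ell(a)=\int_a^{b^\eta_\ell(a)}\frac{dz}{p^\eta_\ell(z)} .\tag{4}
$$

**Lemma 1.** *We have $p^\eta_\ell\ge p^\eta_{\ell+1}$ and $p^\eta_\ell\ge p_\ell$.*

*Proof.* Call $v$ *steeper* than $\tilde v$ if, for every $c$, the difference $v-\tilde v(\cdot+c)$ never takes a negative value after a positive one. The function $u_0$ is steeper than every function with values in $[0,1]$. The relation is preserved by three operations.

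- Applying the same nondecreasing map to both functions.
- Applying $f_\eta$ to a nondecreasing $v$ and $f$ to $\tilde v$. A positive difference at $s$ forces $v(s)\ge\eta$, and the cutoff is inactive after $s$.
- Applying $K$ to both. If $D$ is the difference and $KD(s)>0$, then $D\ge0$ after $s$, so $KD>0$ after $s$.

Hence $u^\eta_\ell$ is steeper than both $u^\eta_{\ell+1}$ and $u_\ell$. Now choose $c$ so that the two functions meet at level $a$, and compare their derivatives there. $\square$

**Lemma 2.** *The functions $p_\ell$ decrease uniformly to a continuous function $p$ on $[0,1]$. Its zeros $0=a_0<\dots<a_m=1$ are fixed points of $f$. Each $\delta_\ell$ is nondecreasing. There are constants $0<w_1\le\dots\le w_m<\infty$ such that, for $a\in(a_{j-1},a_j)$:*

*(i) $\delta_\ell(a)\to w_j$;*

*(ii) $\limsup_{\eta\downarrow0}\limsup_{\ell\to\infty}q^\eta_\ell(a)/\ell\le w_j$.*

*Moreover, there is a function $\varphi_j$ from $\mathbb R$ onto $(a_{j-1},a_j)$, with $\varphi_j'>0$, such that*
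$$
\varphi_j'(t)+\varphi_j(t)=f(\varphi_j(t+w_j)).\tag{5}
$$

*Proof.* For $\ell\ge2$, the derivative of $p_\ell^2$ is $2u_\ell''(q_\ell)$, and $u_\ell''=f'(u_{\ell-1})u_{\ell-1}'-u_\ell'\in[-1,k]$. Also $p_\ell(0+)=p_\ell(1-)=0$. So the decreasing limit $p$ is uniform and continuous, and it vanishes at $0$ and $1$. Since $\delta_\ell'=1/p_{\ell+1}-1/p_\ell\ge0$ for $\ell\ge1$, and $\delta_0=q_1$, each $\delta_\ell$ is nondecreasing.

By (4), $b_\ell$ decreases to $b(a)=f^{-1}(a+p(a))$, which is nondecreasing and at least $a$. Put $J(a)=\int_a^{b(a)}dz/p(z)$. By (4) and monotone convergence, $\liminf\delta_\ell(a)\ge J(a)$. By (3), $\limsup q_\ell(a)/\ell<\infty$. Therefore $J(a)<\infty$ for all $a\in(0,1)$.

Let $\bar a\in(0,1]$ be a zero of $p$. As $a+p(a)$ is nondecreasing, $p(a)\le\bar a-a$ for $a<\bar a$. So $1/p$ is not integrable to the left of $\bar a$, and finiteness of $J$ forces $b(a)<\bar a$ for all $a<\bar a$. Letting $a\uparrow\bar a$ gives $b(\bar a)=\bar a$, that is, $f(\bar a)=\bar a$. In particular, $p$ has finitely many zeros.

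For $a\in(a_{j-1},a_j)$ we now know that $b(a)<a_j$, so (4) gives $\delta_\ell(a)\to J(a)$. The limit is constant on this interval, because $\delta_\ell'\to0$ locally uniformly there. Call it $w_j$. The $w_j$ are nondecreasing in $j$, and $w_1\ge w_*$ by (3). This proves (i).

For (ii), Lemma 1 and (4) give
$$
\delta^\eta_\ell(a)\le\int_a^{b^\eta_i(a)}\frac{dz}{p(z)}\qquad(\ell\ge i\ge1).
$$
For fixed $i$, we have $u^\eta_i\to u_i$ uniformly as $\eta\downarrow0$, because $|f-f_\eta|\le k\eta$. Hence $b^\eta_i(a)\to b_i(a)$. Now let $i\to\infty$.

Finally, let $\varphi_j$ be the inverse of an antiderivative of $1/p$ on $(a_{j-1},a_j)$. Then $\varphi_j'=p(\varphi_j)$ and $\varphi_j(t+w_j)=b(\varphi_j(t))$, which is (5). We have seen that the domain is unbounded above. If it had a finite left endpoint $t_*$, then (5) would give $f(\varphi_j(t_*+w_j))=a_{j-1}$. This is impossible, since $\varphi_j(t_*+w_j)>a_{j-1}$. $\square$

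We set $\tau_j=1/w_j$.

**Lemma 3.** *(i) If $f(z)\ge z$ just above $a_{j-1}$, then $w_j<1$. If $f(z)\le z$ just below $a_j$, then $w_j>1$.*

*(ii) If $\mu>1$, then $\mu e^{\theta w_1}\le1+\theta$ for some $\theta>0$. If $\nu>1$, then $\nu e^{-\theta w_m}\le1-\theta$ for some $\theta\in(0,1)$.*

*Proof.* (i) In the first case put $\psi=\varphi_j-a_{j-1}$. By (5), $\psi'(t)\ge\psi(t+w_j)-\psi(t)$ near $-\infty$. Integrating gives $\psi(t)\ge\int_t^{t+w_j}\psi>w_j\psi(t)$. In the second case put $\psi=a_j-\varphi_j$. Integrating over $[t,\infty)$, for large $t$, gives $\psi(t)\le\int_t^{t+w_j}\psi<w_j\psi(t)$.

(ii) Write $\varphi=\varphi_1$ and $w=w_1$. As $t\to-\infty$,
$$
1+\varphi'(t)/\varphi(t)=(\mu+o(1))\,\varphi(t+w)/\varphi(t).
$$
Let $\theta=\liminf_{t\to-\infty}\varphi'/\varphi$, so that $\theta\ge\mu-1>0$. By (5), $\varphi(t+w/2)\ge(1-e^{-w/2})f(\varphi(t+w))$. Thus $\log\varphi$ has bounded increments over intervals of length $w/2$ near $-\infty$, and $\theta<\infty$. Taking the lower limit in the display gives $1+\theta\ge\mu e^{\theta w}$.

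Similarly, $\psi=1-\varphi_m$ satisfies $1+\psi'(t)/\psi(t)=(\nu+o(1))\psi(t+w_m)/\psi(t)$ as $t\to\infty$. Take $\theta=\limsup(-\psi'/\psi)\in[0,1]$. Then $1-\theta\ge\nu e^{-\theta w_m}$, which also rules out $\theta=0$ and $\theta=1$. $\square$

We can now prove parts (a) and (b) of Theorem 1.

For (a), we use an inequality of Moore and Shannon (1956): for a fixed gate that depends on at least two inputs, $z(1-z)f'(z)>f(z)(1-f(z))$ on $(0,1)$. If $m\ge2$, it gives $f'(a_1)>1$. Lemma 3(i) then gives $w_1>1>w_2$, a contradiction.

For (b), optimizing over $\theta$ shows that $\mu e^{\theta w}\le1+\theta$ has a solution $\theta>0$ exactly when $w\le1/\lambda(\mu)$. So $\tau_1\ge\lambda(\mu)$ by Lemma 3(ii). If $f(z)\le\mu z$, then induction gives $u_\ell(t)\le e^{\theta(t-w\ell)}$ for each such pair $(\theta,w)$, and equality follows. In the same way, $\nu e^{-\theta w}\le1-\theta$ has a solution in $(0,1)$ exactly when $w\ge1/\sigma(\nu)$. If $1-f(z)\le\nu(1-z)$, then $1-u_\ell(t)\le e^{-\theta(t-w\ell)}$ for each such pair.

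## 3. The typical time $T_n$.

Let $c>0$ differ from all $\tau_j$, and put $a(c)=\sum_{j:\tau_j>c}(a_j-a_{j-1})$. We show that almost surely
$$
\liminf_{n\to\infty}X_{\lfloor c\log n\rfloor}(n)\ge a(c),\tag{6}
$$
and then that almost surely
$$
\limsup_{n\to\infty}X_{\lfloor c\log n\rfloor}(n)\le a(c).\tag{7}
$$
Since $f(a(c))=a(c)$, the rest of Theorem 1 then follows from (1).

Put $x_\ell(t)=X_\ell(\lfloor e^t\rfloor)$ for $t\ge0$ and $x_\ell(t)=0$ for $t<0$. Thus $x_0=u_0$. Let $y_{\ell+1}=Kf(x_\ell)$, and write
$$
N_\ell(n)=nX_\ell(n),\qquad A_{\ell+1}(n)=\sum_{i=1}^{n-1}f(X_\ell(i))=n\,y_{\ell+1}(\log n),\qquad\omega(z)=z(1-z).
$$
By (1), $N_\ell-A_\ell$ is a martingale for each $\ell\ge1$.

We shall see that $x_\ell$ is close to $y_\ell$. This alone is not enough, because the error can be amplified by a constant factor at each of order $\log n$ levels. We therefore build barriers that absorb the error at every level.

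**Lemma 4.** *There is a constant $C_1$ such that for $\ell\ge1$, $L\ge1$ and $0<\varepsilon\le1/C_1$, with probability at least $1-4e^{-L}$,*
$$
|x_\ell(t)-y_\ell(t)|\le C_1\varepsilon\,\omega(y_\ell(t))+C_1(L/\varepsilon)e^{-t}\qquad\text{for all }t.
$$

*Proof.* We omit the index $\ell$. The processes $\exp(\pm\varepsilon(N-A)-\varepsilon^2A)$ are supermartingales. The same is true with $\varepsilon^2(n-A)$ in place of $\varepsilon^2A$, as one sees from the complementary indicators. By the maximal inequality, with the stated probability,
$$
|N(n)-A(n)|\le\varepsilon\min(A(n),n-A(n))+L/\varepsilon\quad\text{for all }n.
$$
It remains to note that $|y(t)-A(n)/n|\le e^{-t}$ for $n=\lfloor e^t\rfloor$. $\square$

**Lemma 5.** *Let $\vartheta,\mu'>0$, $z_1\in(0,1]$ and $w$ satisfy $f(z)\le\mu'z$ on $[0,z_1]$ and $\mu'e^{\vartheta w}\le1+\vartheta$. Let $(\Lambda_j)_{j\ge0}$ be a sequence with $\Lambda_{j+1}-\Lambda_j\le w$, and let $\ell_0\ge e^{\Lambda_0}$ be an integer. Let $\mathcal T$ be the first $n$ for which some $j\ge0$ has $X_{\ell_0+j}(n)>z_1$ and $\log n<\Lambda_j$. Then, with $C=\max(1,1/\mu')$, for all $j,t\ge0$ and $Z>0$,*
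$$
\mathbb P\Bigl\{\max_{n\le e^t\wedge\mathcal T}N_{\ell_0+j}(n)\ge Z\Bigr\}\le Ce^{t+\vartheta(t-\Lambda_j)}/Z .
$$

*Proof.* By Doob's inequality, it is enough to show that $\mathbb E N_{\ell_0+j}(n\wedge\mathcal T)\le Cn^{1+\vartheta}e^{-\vartheta\Lambda_j}$. For $j=0$ this holds because $T_i\le i$, so that $N_{\ell_0}(n)=0$ when $\log n<\Lambda_0$.

Assume the bound for $j$. Then
$$
\mathbb E\{f(X_{\ell_0+j}(i));\,i<\mathcal T\}\le\mu'Ci^\vartheta e^{-\vartheta\Lambda_j}.
$$
For $\log i<\Lambda_j$, this uses $f(z)\le\mu'z$. For the other $i$, the right side is at least $1$. Summing over $i<n$ gives the bound for $j+1$. $\square$

The choice $z_1=1$, $\mu'=k$, $\vartheta=2k$, $w=w_*$ is always allowed, and then $\mathcal T=\infty$. We call this the *crude case* of Lemma 5.

The next lemma shows how a small time shift and a small change of levels create room in the recursion.

**Lemma 6.** *There are a polynomial $h$, vanishing at $0$ and $1$, and a number $\gamma_0<1$, with the following property. Put $\Psi_\rho(z)=z+\rho h(z)$ and $G_\rho=f\circ\Psi_\rho\circ f^{-1}$. For each $\gamma\in(\gamma_0,1)$ there are $c_2,C_2,\rho_*>0$ such that the following holds. Let $V:\mathbb R\to[0,1]$ be nondecreasing and right-continuous, and suppose that $U=KV$ satisfies $U'\ge p(U)$. Put $Y_\rho=KG_\rho(V)$. If $0<\rho\le\rho_*$ and $C_2\rho\le s\le1$, then $\omega(Y_\rho)\le2\omega(U)$, and for all $t$,*
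$$
Y_\rho(t)+c_2\rho\,\omega(U(t))+\tfrac14\bigl(U(t+s)-U(t)\bigr)\le\Psi_{\gamma\rho}(U(t+s)),\tag{8}
$$
$$
Y_{-\rho}(t+s)\ge\Psi_{-\gamma\rho}(U(t))+c_2\rho\,\omega(U(t)).\tag{9}
$$

*Proof.* For $0<j<m$, let $M_j=f'(a_j)$. Let $M_0$ and $M_m$ be the orders of the zeros of $f$ at $0$ and of $1-f$ at $1$. Take $h=\omega h_0$, where the polynomial $h_0$ has $h_0(a_j)=1$ if $M_j<1$ and $h_0(a_j)=-1$ otherwise. Let $\gamma_0$ be the largest $M_j$ below $1$, or $0$ if there is none.

Define $H(f(z))=f'(z)h(z)$. The function $\omega f''/f'$ is bounded on $(0,1)$. Hence $H$ is Lipschitz and $|H|=O(\omega)$. For the same reason, uniformly as $\rho\to0$,
$$
G_\rho(v)=v+\rho H(v)+O(\rho^2\omega(v)),\qquad G_\rho'=1+O(\rho).
$$
Since $\omega$ is concave, $K\omega(V)\le\omega(U)$. It follows that
$$
Y_{\pm\rho}=U\pm\rho KH(V)+O(\rho^2\omega(U)),
$$
and that $\omega(Y_\rho)\le2\omega(U)$ for small $\rho$.

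Let $E$ be a standard exponential random variable. As $V$ is monotone,
$$
\mathbb E|V(t-E)-U(t)|\le2(V(t)-U(t))=2U'(t).
$$
So $KH(V)\le H(U)+O(U')$. As $v\to a_j$, the ratio $(H(v)-\gamma h(v))/\omega(v)$ tends to $h_0(a_j)(M_j-\gamma)$, which is negative. When $U$ is away from the $a_j$, the slope $U'\ge p(U)$ is bounded below. Hence, for suitable $c_2$ and $C$,
$$
KH(V)\le\gamma h(U)-2c_2\,\omega(U)+CU'.
$$
For small $\rho$, we obtain
$$
Y_\rho\le\Psi_{\gamma\rho}(U)-c_2\rho\,\omega(U)+C\rho U',\qquad
Y_{-\rho}\ge\Psi_{-\gamma\rho}(U)+c_2\rho\,\omega(U)-C\rho U'.
$$

Take $C_2=8C$. By (2), $U(t+s)-U(t)\ge sU'(t)/2$. Together with $\Psi_{\gamma\rho}'\ge1/2$, this gives (8). Next, $G_{-\rho}'\ge1/2$ implies
$$
Y_{-\rho}'(t)=\mathbb E\{G_{-\rho}(V(t))-G_{-\rho}(V(t-E))\}\ge U'(t)/2 .
$$
So (2) gives $Y_{-\rho}(t+s)-Y_{-\rho}(t)\ge sU'(t)/4$, and (9) follows. $\square$

In both parts of the proof below, we put
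$$
\rho_j=\rho_0\gamma^j,\qquad\varepsilon_j=\frac{c_2\rho_j}{4C_1},\qquad R_j=\frac{C_1(L+j)}{\varepsilon_j},
$$
with $\rho_0$ small. In step $j$ we apply Lemma 4 with parameters $\varepsilon_j$ and $L+j$. With probability at least $1-8e^{-L}$, all these applications succeed. Note that the maps $y\mapsto y\pm C_1\varepsilon_j\omega(y)$ are increasing on $[0,1]$.

**The lower bound.** Fix a cutoff $\eta>0$, and take $\gamma\in(\gamma_0,1)$ with $\gamma^2>e^{-w_*}$. Let $\xi_0$ be large, and put $\xi_{j+1}=\xi_j+C_2\rho_j$. The sequence $\xi_j$ is bounded. We claim that
$$
x_j(t)\ge\Psi_{-\rho_j}(z)\,\mathbf 1_{\{z\ge\eta\}},\qquad\text{where }z=u^\eta_j(t-\xi_j).\tag{10}
$$
This is clear for $j=0$. Assume it for $j$. Put $V=f_\eta(u^\eta_j(\cdot-\xi_j))$, so that $U=u^\eta_{j+1}(\cdot-\xi_j)$, and put $s=C_2\rho_j$. By Lemma 1, $U'\ge p(U)$. By (10), $y_{j+1}\ge Y_{-\rho_j}$. Therefore (9) and Lemma 4 give
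$$
x_{j+1}(t+s)\ge\Psi_{-\rho_{j+1}}(U(t))+\tfrac12c_2\rho_j\,\omega(U(t))-R_je^{-t}.
$$

We need only consider $t\ge t_*$, where $U(t_*)=\eta$. For such $t$, (2) gives $\omega(U(t))\ge\eta(1-\eta)e^{t_*-t}$. By (3), $t_*\ge\xi_0+w_*j+(\log\eta)/(2k)$. Since $R_j/\rho_j=O((L+j)\gamma^{-2j})$, the middle term exceeds $R_je^{-t}$ for all $j$, provided that $\xi_0$ is large. This proves (10).

As $L$ is arbitrary, (10) holds almost surely for some random $\xi_0$. Now let $\eta\downarrow0$ and use Lemma 2(ii) to obtain (6).

**The upper bound.** Here a few nodes far ahead of the bulk might matter, so the barrier needs an extra term. Fix $0<\eta<\min(w_1,1)/4$, and put $w=w_1-\eta$. Since $f$ is a polynomial, one of two cases occurs.

- *Case A: $f(z)<z$ for small $z>0$.* Put $\theta=0$.
- *Case B: $f(z)>z$ for small $z>0$.* Then $\mu\ge1$. Choose $\theta>0$ with $\mu e^{\theta w}<1+\theta$. This is possible by Lemma 3(ii) if $\mu>1$, and by Lemma 3(i) if $\mu=1$.

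Choose $z_0\in(0,a_1/3)$ so small that $\delta_j(z_0)\le w_1+\eta$ for all $j\ge0$. This is possible because the $\delta_j$ are nondecreasing, converge to $w_1$ on $(0,a_1)$, and satisfy $\delta_j(0+)=0$. In Case A we also require $f'<1$ on $(0,3z_0]$. In Case B we also require that $\mu':=\max_{[0,3z_0]}f'$ satisfy $\mu'e^{\theta w}<1+\theta$. Put
$$
c_3=\min\Bigl(\frac{z_0}2,\ 2\eta\min_{[z_0/2,z_0]}p\Bigr),\qquad\alpha=\min\Bigl(\eta,\ z_0,\ \frac{c_3}{48k}\Bigr).
$$
In Case A, let $\mu'=\max_{0\le z\le2z_0}(f(z+\alpha)-f(z))/\alpha$. In both cases,
$$
\kappa:=\mu'e^{\theta w}/(1+\theta)<1 .
$$

Let $t_0$ be large, let $\ell_0=\lceil e^{t_0}\rceil$, and write $\tilde x_j=x_{\ell_0+j}$. Define
$$
\Lambda_j=t_0+q_j(z_0)-2\eta j,\qquad e_j(t)=\alpha e^{\theta(t-\Lambda_j)}\mathbf 1_{\{t<\Lambda_j\}},
$$
$$
B_j(t)=\Psi_{\rho_j}\bigl(u_j(t-t_0+2\eta j)\bigr)+e_j(t).
$$
Then $-2\eta\le\Lambda_{j+1}-\Lambda_j\le w$. For $t<\Lambda_j$, the first term of $B_j(t)$ is at most $2z_0$, so $B_j(t)\le3z_0$. We will show that $\tilde x_j\le B_j$ for all $j$, with probability close to one.

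We first control the far tail. In Case B, put $\Lambda_j'=\Lambda_j$, and apply Lemma 5 with $z_1=3z_0$ and some $\vartheta>\theta$ close to $\theta$. In Case A, put $\Lambda_j'=t_0+w_*j$, and apply the crude case of Lemma 5 to this sequence. In both cases, $\Lambda_j$ and $\Lambda_j'$ are at least $t_0+c_4j-C$, where $c_4>0$ and $C$ do not depend on $t_0$. Let $\Lambda_j^*=\Lambda_j'(\theta+\frac12)/(1+\theta)$, and consider the event
$$
\tilde x_j(t)\le\alpha e^{\theta(t-\Lambda'_j)}\quad\text{for all $j$ and all $t<\Lambda_j^*$ with }\lfloor e^t\rfloor\le\mathcal T.\tag{11}
$$
For a given $j$ and integer $i\ge1$, Lemma 5 bounds the probability of a failure in $[i-1,i]$ by $O(e^{(\vartheta-\theta)(i-\Lambda_j')})$. Summing over $i\le\Lambda^*_j+1$ and over $j$ shows that (11) has probability tending to one as $t_0\to\infty$.

Take $\gamma\in(\gamma_0,1)$ with $\gamma>e^{-c_4/2}$. Take $\rho_0$ so small that $C_2\rho_0\le2\eta$ and $(1+C_1\varepsilon_0)\kappa\le(1+\kappa)/2$. Fix $L$. For $t_0$ large, we have, for all $j$,
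$$
R_j\le\tfrac18c_3e^{\Lambda_{j+1}},\qquad R_j\le\tfrac12(1-\kappa)\alpha e^{\Lambda'_{j+1}/2}.\tag{12}
$$
Assume (11) and the bounds of Lemma 4 at the levels $\ell_0+j+1$. We prove by induction on $j$ that $\tilde x_j(t)\le B_j(t)$ whenever $\lfloor e^t\rfloor\le\mathcal T$. For $j=0$ this holds because $\tilde x_0$ vanishes before $t_0$.

For the induction step, put $V=f(u_j(\cdot-t_0+2\eta j))$, $U=KV$ and $D(t)=U(t+2\eta)-U(t)$. Write $f(B_j)=G_{\rho_j}(V)+\Delta$, so that $0\le\Delta\le\mu'e_j$. The operator $K$ only looks backward in time. So the induction hypothesis, Lemma 4 and (8) give
$$
\tilde x_{j+1}(t)\le B_{j+1}(t)-\bigl[\tfrac14D(t)+e_{j+1}(t)\bigr]+\bigl[(1+C_1\varepsilon_j)K\Delta(t)+R_je^{-t}\bigr].\tag{13}
$$
There are three ranges of $t$.

1. *Let $t\ge\Lambda_{j+1}$.* Since $U(\Lambda_{j+1}+2\eta)=z_0$ and $U'\ge p(U)$, we have $D(\Lambda_{j+1})\ge c_3$. By (2), $D(t)\ge c_3e^{\Lambda_{j+1}-t}$. On the other hand, $K\Delta(t)\le k\alpha e^{\Lambda_j-t}\le3k\alpha e^{\Lambda_{j+1}-t}$. By (12) and the choice of $\alpha$, the second bracket in (13) is at most $D(t)/4$.
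2. *Let $\Lambda^*_{j+1}\le t<\Lambda_{j+1}$.* Here $K\Delta(t)\le\kappa e_{j+1}(t)$ and $e^te_{j+1}(t)\ge\alpha e^{\Lambda'_{j+1}/2}$. By (12), the second bracket is at most $e_{j+1}(t)$.
3. *Let $t<\min(\Lambda^*_{j+1},\Lambda_{j+1})$.* Then $\tilde x_{j+1}(t)\le e_{j+1}(t)$ by (11).

This completes the induction. In Case A we have $\mathcal T=\infty$ from the start. In Case B, the bound $B_j\le3z_0$ before $\Lambda_j$ now shows that $\mathcal T=\infty$. So, with probability as close to one as we wish,
$$
x_{\ell_0+j}(t)\le u_j(t-t_0+2\eta j)+\eta+O(\rho_j)\qquad\text{for all $j$ and $t$.}
$$
Lemma 2(i), with $\eta\downarrow0$, gives (7). This completes the proof of Theorem 1. $\square$

## 4. The maximal and minimal times.

We now prove Theorem 2. Lemma 4 with $L=\ell$ and the Borel–Cantelli lemma show that, for each fixed $\varepsilon>0$, almost surely,
$$
|x_\ell-y_\ell|\le\varepsilon\,\omega(y_\ell)+O(\ell e^{-t})\tag{14}
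$$
uniformly in $\ell\ge1$ and $t$, with a random implied constant.

**The maximum, upper bound.** Fix $\theta>0$ and $c>\max(\tau_1+1/\theta,\mu e^\theta/\theta)$. Put $1/w=c-1/\theta$ and $\vartheta=\theta/w$. Then $1/w>\tau_1$ and $\mu e^{\vartheta w}<\theta c=1+\vartheta$. So Lemma 5 applies with $\Lambda_j=wj$, some $\mu'>\mu$, and a small $z_1$.

If $\log n<wj$, then $X_{\ell_0+j}(n)\le X_{\lfloor(\log n)/w\rfloor}(n)$, which tends to $0$ almost surely by (7). Also $X_{\ell_0}(n)=0$ for $n\le\ell_0$. Thus $\mathbb P\{\mathcal T<\infty\}\to0$ as $\ell_0\to\infty$. Lemma 5 with $Z=1$ gives
$$
\mathbb P\Bigl\{\max_{i<n}T_i\ge\ell_0+j,\ \mathcal T=\infty\Bigr\}\le Cn^{\theta c}e^{-\theta j}.
$$
This tends to zero when $j\ge(c+\varepsilon)\log n$.

**The maximum, lower bound.** If $\mu=0$, then $\tau_{\max}=\tau_1$ and (6) suffices. Assume $\mu>0$. Fix $\theta>1$ and a small $\varepsilon>0$, and put $v=e^{-\theta}/\mu$. By (6), for large $s$, at least $e^{(1-\varepsilon)s}$ nodes before $e^s$ have $T_i\ge\lfloor(\tau_1-\varepsilon)s\rfloor$. We extend this set in blocks of $M$ levels, where $M$ is a large constant.

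Suppose that $N_\ell(\lfloor e^{t_1}\rfloor)\ge Z$, where $t_1\ge s$, $\ell=O(s)$ and $e^{\varepsilon s}\le Z\le e^{(1-\varepsilon)s}$. Then $e^tx_\ell(t)\ge Z$ for $t\ge t_1$. Fix any $\mu''<\mu$. Since $f$ is increasing with $f'(0)=\mu$, (14) and induction on $i\le M$ give
$$
e^tx_{\ell+i}(t)\ge Z\,\frac{(\mu''(t-t_1))^i}{i!}-O(s),\qquad t_1\le t\le t_1+Mv.
$$
Take $\mu''$ close to $\mu$ and $M$ large. Stirling's formula then yields
$$
N_{\ell+M}(\lfloor e^{t_1+Mv}\rfloor)\ge Ze^{-M(\theta-1+\varepsilon)}.
$$

We can repeat this for $j=(1-2\varepsilon)s/(\theta-1+\varepsilon)-O(1)$ levels. Some node before $e^{s+jv}$ then has $T_i\ge(\tau_1-\varepsilon)s+j-1$. Letting $\varepsilon\downarrow0$, we get almost surely
$$
\liminf_{n\to\infty}\frac{\max_{i\le n}T_i}{\log n}\ge\frac{\tau_1(\theta-1)+1}{\theta-1+e^{-\theta}/\mu}.
$$
If $\mu e<\tau_1+1$, choose $\theta>1$ with $\mu e^\theta=1+\tau_1\theta$. The right side then equals $\tau_1+1/\theta=\mu e^\theta/\theta\ge\tau_{\max}$. Otherwise let $\theta\downarrow1$. The right side then tends to $\mu e=\max(\tau_1+1,\mu e)\ge\tau_{\max}$.

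**The minimum.** Note that $1-f(z)$ lies between two positive multiples of $(1-z)^r$ on $[0,1]$.

Let $c>(1-1/r)\tau_m$ and $\ell=\lfloor c\log n\rfloor$. Choose $\beta\in(1-1/r,1)$ with $c>\beta\tau_m$. By (7), a positive proportion of the nodes before $n^\beta$ have $T_i<\ell$. By (1), each node in $[n/2,n]$ then has conditional probability of order at least $n^{-r(1-\beta)}$ of satisfying $T_i\le\ell$. Since $r(1-\beta)<1$, some node does so with probability tending to one.

For the converse we may assume $r\ge2$. Fix $w>w_m$ and $\theta\in(1/r,1)$. We claim that almost surely there is a $D<\infty$ such that
$$
1-x_\ell(t)\le De^{-\theta(t-w\ell)}\qquad\text{for all $\ell$ and $t$.}\tag{15}
$$
For $t<0$ this only needs $D\ge1$. For $t\ge0$, (14) gives
$$
1-x_{\ell+1}\le2K(1-f(x_\ell))+O((\ell+1)e^{-t}),
$$
and $K$ multiplies $e^{-\theta t}$ by $1/(1-\theta)$. So (15) holds for any finite number of levels once $D$ is large.

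Put $\varepsilon=(1-\theta)/4$. By (6), $x_\ell(t)\to1$ as $\ell\to\infty$, uniformly in $t\ge w\ell$. Since $\nu=0$, we have $1-f(x_\ell)\le\varepsilon(1-x_\ell)$ in that range, for all large $\ell$. If $D\ge1/\varepsilon$, then (15) at such a level implies $1-f(x_\ell(t))\le\varepsilon De^{-\theta(t-w\ell)}$ for all $t$. This in turn gives (15) at level $\ell+1$ when $D$ is large, which proves the claim.

By (1) and (15),
$$
\sum_{n/2\le i\le n}\mathbb P\{T_i\le\ell\mid\mathcal F_i\}=O\bigl(n^{1-r\theta}e^{r\theta w\ell}\bigr)\quad\text{almost surely.}
$$
This tends to zero for $\ell=\lfloor c\log n\rfloor$ if $c<(1-1/(r\theta))/w$. Stopping when the sum first exceeds a small constant shows that, with probability tending to one, no $i\in[n/2,n]$ has $T_i\le\ell$. Let $\theta\uparrow1$ and $w\downarrow w_m$. $\square$

## 5. Threshold gates.

The purpose of this section is to prove Theorem 3. Let $\varphi=\varphi_1$ and $\hat x_\ell(t)=x_\ell(t+w\ell)$. By (5), $\varphi(t)=Kf(\varphi)(t+w)$. We claim that for some $\kappa>0$, almost surely,
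$$
\sup_t\bigl|\hat x_{\ell+1}(t)-Kf(\hat x_\ell)(t+w)\bigr|=O(e^{-\kappa\ell}).\tag{16}
$$
The crude case of Lemma 5 and the Borel–Cantelli lemma show that $x_\ell$ is exponentially small on $(-\infty,c\ell]$, for some $c>0$. Hence so are $x_{\ell+1}$ and $y_{\ell+1}$. On $[c\ell,\infty)$, apply Lemma 4 with $L=\ell$ and $\varepsilon=e^{-c\ell/2}$. This proves (16), and the rest of the argument is deterministic.

**Stability.** Choose $\max(\mu,\nu,e^{-\kappa})<\gamma'<\gamma<1$. Let $F(z)$ be the maximum of $f'$ over the points of $[0,1]$ within a small fixed distance of $z$. Then $KF(\varphi)\le\gamma'$ outside a bounded interval, and $\varphi'$ is bounded below on bounded intervals. So there are $C$ and $\rho_0$ with the following property. If $\rho\le\rho_0$ and the error in (16) is at most $(\gamma-\gamma')\rho$, then for every $\xi$,
$$
\hat x_\ell\le\varphi(\cdot+\xi)+\rho\quad\Longrightarrow\quad\hat x_{\ell+1}\le\varphi(\cdot+\xi+C\rho)+\gamma\rho .
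$$
Call $\xi$ an *upper shift* if $\hat x_\ell\le\varphi(\cdot+\xi)+o(1)$ uniformly as $\ell\to\infty$. Define lower shifts symmetrically. Put $C'=C/(1-\gamma)$. Iterating the implication gives:

$(*)$ *For each $\rho\le\rho_0$ and all large $\ell$, if $\hat x_\ell\le\varphi(\cdot+\xi)+\rho$, then $\xi+C'\rho$ is an upper shift.*

The mirror statement holds for lower shifts. Each $x_\ell$ vanishes for $t<0$ and, by (6), tends to $1$ as $t\to\infty$. So upper and lower shifts exist. Let $\xi^+$ be the least upper shift and $\xi^-$ the greatest lower shift. Clearly $\xi^-\le\xi^+$.

**Squeezing.** Suppose $\xi^-<\xi^+$. On at least half of $[0,1]$, the function $\hat x_\ell$ lies on one side of the average of $\varphi(\cdot+\xi^-)$ and $\varphi(\cdot+\xi^+)$. Say that it lies below for infinitely many $\ell$; the other case is symmetric. We restrict to these $\ell$, and put $D_i=\varphi(\cdot+\xi^+)-\hat x_{\ell+i}$.

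We have $D_i\ge-o(1)$ everywhere, and $D_0$ is bounded away from zero on half of $[0,1]$. Choose $R\ge1+w$ such that $\varphi'(t+\xi^+)\le1/(4C')$ for $|t|\ge R-1$.

Since $f$ is strictly increasing, (16) shows that $D_1$ is bounded away from zero on $[1-w,R]$, for large $\ell$. For the same reason, if $D_i$ is bounded away from zero on $[s,R]$ with $s\le1$, then so is $D_{i+1}$ on $[s-w/2,R]$. After a fixed number $i$ of steps, $D_i$ is therefore bounded away from zero on $[-R,R]$. For a small fixed $\varepsilon$ and large $\ell$, it follows that
$$
\hat x_{\ell+i}\le\varphi(\cdot+\xi^+-\varepsilon)+\varepsilon/(2C').
$$
Inside $[-R,R]$ this uses the bound on $D_i$, and outside it uses the choice of $R$. By $(*)$, $\xi^+-\varepsilon/2$ is an upper shift, a contradiction.

Thus $\hat x_\ell\to\varphi(\cdot+\Xi)$ uniformly, where $\Xi=\xi^+=\xi^-$. For each fixed $\ell$, both $X_\ell(n)$ and $\varphi(\log n-w\ell+\Xi)$ tend to $1$ as $n\to\infty$. Theorem 3 follows. $\square$

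## 6. Preferential attachment.

We prove Theorem 4 by a change of clock. When node $n$ arrives, the earlier nodes have total weight $\Omega_n=dn+k(n-1)$. Let $X_\ell(n)$ now be the fraction of this weight carried by nodes with $T_i\ge\ell$. Then (1) still holds. Define
$$
S_1=1,\qquad S_{n+1}=\frac{S_n}{1-d/\Omega_{n+1}},\qquad d_n=S_{n+1}-S_n .
$$
Then $\log S_n-\chi\log n$ converges, and $d_n=O(n^{\chi-1})$. Put
$$
N_\ell(n)=S_nX_\ell(n),\qquad A_{\ell+1}(n)=\sum_{i<n}d_if(X_\ell(i)),
$$
and let $x_\ell(t)=X_\ell(n)$ for $S_n\le e^t<S_{n+1}$. As before, $Kf(x_\ell)(\log S_n)=A_{\ell+1}(n)/S_n$.

Let $I_n$ be the indicator of $T_n\ge\ell+1$. Let $J_n$ be the number of parent choices of $n$ that fall on nodes with $T_i\ge\ell+1$. Then $M=N_{\ell+1}-A_{\ell+1}$ has increments
$$
M(n+1)-M(n)=d_n\Bigl(I_n-f(X_\ell(n))+\frac{J_n-kX_{\ell+1}(n)}{d}\Bigr).
$$
So $M$ is a martingale with bounded increments. The proof of Lemma 5 now applies with $S_n$ in place of $n$, for every sufficiently large deterministic $\ell_0$, because $\sum_{i<n}d_iS_i^\vartheta\le S_n^{1+\vartheta}/(1+\vartheta)$.

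For Lemma 4, write $A=A_{\ell+1}$ and $N^*(n)=\max_{i\le n}N_{\ell+1}(i)$. Since $\sum_id_i^2/S_i<\infty$, the predictable variation of $M$ satisfies
$$
\langle M\rangle_n\le C\sum_{i<n}d_i^2\bigl(f(X_\ell(i))+X_{\ell+1}(i)\bigr)\le C'\bigl(A(n)+N^*(n)\bigr).
$$
For small $\varepsilon$, the processes $\exp(\pm\varepsilon M-\varepsilon^2\langle M\rangle)$ are supermartingales. So, with probability at least $1-2e^{-L}$,
$$
|M|\le C'\varepsilon(A+N^*)+L/\varepsilon\quad\text{at all times.}
$$
If $C'\varepsilon\le1/2$, this implies $N^*\le3A+2L/\varepsilon$, and hence $|M|=O(\varepsilon A+L/\varepsilon)$. The same argument applies to $S-N_{\ell+1}$ and the nondecreasing process $S-A$. Lemma 4 follows, with a different $C_1$.

Sections 3 and 5 use the dag only through (1), Lemmas 4 and 5, the identity $x_0=u_0$, and the bound $T_i\le i$. Their conclusions therefore hold with $\log S_n$ in place of $\log n$. This proves Theorem 4. $\square$

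## 7. Bibliographic remarks and possible extensions.

The depth of random recursive circuits was also studied by Arya, Golin and Mehlhorn (1999), and greedy paths by Devroye, Fawzi and Fraiman (2012). D'Souza, Krapivsky and Moore (2007) gave a travelling wave heuristic for depths under a choice among $k$ nodes. Evans, Calmon and Vasiliauskaite (2020) studied longest paths under preferential attachment by mean-field arguments and simulation. Briend, Devroye and Lugosi (2023) consider majority gates on the same dag, but study the values they compute.

Several of our tools come from the theory of reaction-diffusion fronts. Comparison by steepness goes back to Kolmogorov, Petrovskii and Piskunov (1937). It was used by Bachmann (2000) for branching random walks and by Drmota (2003) for binary search trees. Lemma 2 is a discrete analogue of the propagating terraces of Ducrot, Giletti and Matano (2014). The cutoff follows Brunet and Derrida (1997). The barriers of Lemma 6 descend from those of Fife and McLeod (1977), and Section 5 adapts the squeezing argument of Chen (1997).

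Recursions of this kind were studied by Weinberger (1982). They were related to voting on trees by An, Henderson and Ryzhik (2023) and by Kriechbaum, Ryzhik and Zeitouni (2024), who also treat the bistable case. Those results concern deterministic equations. In a dag the parents share ancestors, and the profile stays random.

We have no closed form for $\tau_1$ for the majority gate. We have also not determined the second order term outside Theorem 3, or the extreme times under preferential attachment. Finally, if the waiting rule depends on the values carried by the wires, the recursion for the profile becomes a system, to which Lemma 1 does not apply.
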